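# A Short Derivation of Program Logics from Distributive Monoidal Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi, Di Lavore, Román and Staton showed that Hoare logic, incorrectness logic and weakest-precondition logic are sound in imperative posetal bicategories. We give a simpler proof, directly from the axioms. The Hoare rules for control flow hold with arbitrary endomorphisms in place of assertions. In that form they also prove the interchange law behind the rules with side conditions on variables.

## 1 Introduction

**Program logics.** In an ordered category with an object $S$ of stores, a triple can be read as an inequality between commands $c\colon S\to S$, predicates $p,q\colon S\to 1$ and states $s,t\colon 1\to S$. We compose from left to right and write $p?$ for $\mathsf{assert}\ p$. The main theorem of Bonchi, Di Lavore, Román and Staton [BDRS25, §5] says that three systems of rules are sound in every imperative posetal bicategory satisfying the hypotheses below.

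| Logic | Validity | Hypotheses, for all $f$ | Proved here as |
|---|---|---|---|
| Correctness [Hoa69] | $p?\,c\le c\,q?$ | $0\le f$ and $f\varepsilon\le\varepsilon$ | Theorem 7 |
| Incorrectness [OHe20] | $t\le sc$ | $0\le f$ | Theorem 8 |
| Weakest precondition | $p\le cq$ | $0\le f$ | Theorem 9 |

**Algebras of programs.** The original proof first builds guard algebras, guarded monoids of predicates and of commands, morphisms between these, and actions on states and predicates. It adds lemmas on loops and on interchange, several with only an indication of proof, and then checks the rules one at a time. Two observations let us do without these algebras.

**Endomorphisms as assertions.** The rules for sequencing, conditionals and loops hold for inequalities $uc\le cv$ with *arbitrary* endomorphisms $u,v$. They also hold for equalities. Taking $u,v$ to be assertions gives five Hoare rules at once. Taking $u=v$ to be a command reduces "$u$ commutes with $c$" to the atomic commands and guards of $c$.

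**Commands as updates.** Every atomic command overwrites some variables with the output of one morphism. A guard does the same to a fresh Boolean variable. All the remaining commutations are therefore one instance of coassociativity.

### 1.1 Contributions and synopsis

Section 2 treats control flow and Section 3 treats variables. Section 4 derives all 46 rules of the three logics. The argument uses five short lemmas, all proved here, and no result of [BDRS25]. It also shows that the compatibility of the trace with $\otimes$ is not needed, and that $0\le f$ is redundant in the correctness case.

The appendix of [BDRS25] states two further theorems, on relational logics. We do not prove these: Appendix A shows that their common loop rule is unsound as stated.

### 1.2 Related work

*Categorical program semantics.* The definitions and rules are those of [BDRS25], where versions of Lemmas 2, 3 and 6 also appear. Equation (3) extends an example given there about two assignments. The fixpoint law for traces is classical [Has97], and Hasegawa used uniformity to derive induction principles [Has04]. The branching morphism of a guard is Jacobs's instrument [Jac15]; see Dahlqvist [Dah26] for a recent axiomatisation. The hypotheses of Lemma 6 are Bernstein's conditions [Ber66].

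*Program logics.* Kozen derived Hoare logic from an algebraic encoding of triples [Koz00]. Lemma 4 is an analogue of the bisimulation rule of Kleene algebra. Traced categories have been applied to Hoare logic through verification functors [AMMO09] and through tape diagrams for relations [BDD25]. Our contribution is the shorter route from the axioms to the rules.

## 2 Imperative categories

This section recalls the axioms and proves the facts we need about control flow.

**Definition 1** ([BDRS25]). An *imperative posetal bicategory* is a poset-enriched category with the following structure.

- A monotone symmetric monoidal product $(\otimes,1)$, taken to be strict, with compatible commutative comonoids $\nu_A\colon A\to A\otimes A$ and $\varepsilon_A\colon A\to 1$. A morphism $f$ is *deterministic* if $f\nu=\nu(f\otimes f)$, and *total* if $f\varepsilon=\varepsilon$.
- Finite coproducts $(+,\mathbf 0)$ over which $\otimes$ distributes. The functor $+$ is monotone, and the injections $\iota_j$ are total and deterministic. We write $\sigma$ for the symmetry of $+$ and $\mu=[\mathrm{id},\mathrm{id}]$.
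- An operator sending $F\colon T+A\to T+B$ to $\mathrm{tr}_TF\colon A\to B$, subject to:
  - *tightening*: $\mathrm{tr}((\mathrm{id}+u)F(\mathrm{id}+v))=u\,\mathrm{tr}(F)\,v$;
  - *strength*: $\mathrm{tr}(F+g)=\mathrm{tr}(F)+g$;
  - *joining* and *vanishing*: $\mathrm{tr}_{T'}\mathrm{tr}_TF=\mathrm{tr}_{T+T'}F$ and $\mathrm{tr}_{\mathbf 0}F=F$;
  - *yanking*: $\mathrm{tr}\,\sigma=\mathrm{id}$;
  - *posetal uniformity*: $F(u+\mathrm{id})\le(u+\mathrm{id})G$ implies $\mathrm{tr}F\le\mathrm{tr}\,G$, and likewise for $\ge$.

The definition also requires the trace to be compatible with $\otimes$, which we never use.

### 2.1 Copying

Put $\langle f,g\rangle=\nu(f\otimes g)$. This pairing is associative, has unit $\varepsilon$, and is commutative up to symmetry. It satisfies $\langle f,g\rangle(h\otimes k)=\langle fh,gk\rangle$, and $d\langle f,g\rangle=\langle df,dg\rangle$ for deterministic $d$. Projections $\pi$ are deterministic, as are composites and pairings of deterministic morphisms.

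For predicates $p,q\colon A\to 1$, put $p\wedge q=\langle p,q\rangle$ and $p?=\langle p,\mathrm{id}\rangle$. The laws of pairing give, for deterministic $d$,

$$p?\,f=\langle p,f\rangle,\qquad p?\,q?=(p\wedge q)?=q?\,p?,\qquad \varepsilon?=\mathrm{id},\qquad d\,p?=(dp)?\,d. \tag{1}$$

### 2.2 Iteration

For $f\colon A\to A+B$, put $f^\dagger=\mathrm{tr}_A[f,f]$.

**Lemma 2.**

1. If $ug\le f(u+v)$, then $ug^\dagger\le f^\dagger v$. The same holds for $\ge$, and hence for $=$.
2. $f^\dagger=f[f^\dagger,\mathrm{id}]$.

*Proof.* For part 1, apply posetal uniformity along $u$ to $F=[f,f](\mathrm{id}+v)$ and $G=(\mathrm{id}+u)[g,g]$, and tighten.

For part 2, let $g=[f,f,\iota_2]=([f,f]+\mathrm{id}_B)(\mathrm{id}_A+\mu)$ and
$$K=(\mathrm{id}_A+\sigma+\mathrm{id}_B)(\sigma+\mathrm{id}_{A+B})(\mathrm{id}_A+g)\colon\ A+A+A+B\to A+A+B.$$
Tightening, strength and yanking give $\mathrm{tr}_AK=(\sigma+\mathrm{id})g=g$ and $\mathrm{tr}_Ag=[f^\dagger,\mathrm{id}]$. Also $K(\mu+\mathrm{id})=[f,f,\iota_1,\iota_2]=(\mu+\mathrm{id})[f,\mathrm{id}_{A+B}]$. Uniformity and joining now give $\mathrm{tr}_A[f,\mathrm{id}]=\mathrm{tr}_{A+A}K=[f^\dagger,\mathrm{id}]$. Precompose with $f$ and tighten. ∎

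The *zero morphisms* are $0=\iota_1^\dagger$. Since $u\iota_1=\iota_1(u+v)$, part 1 gives $u0=0v$ for all $u,v$, so zeros absorb composition on both sides. They are therefore exactly the morphisms that factor through an initial object. As $\mathbf 0\otimes A$ is initial, $0\otimes f=0$. In particular $0?=0$.

### 2.3 Branching

Let $\delta\colon(1+1)\otimes A\to A+A$ be the natural isomorphism with $(\iota_j\otimes\mathrm{id})\delta=\iota_j$. For a *guard* $b\colon A\to1+1$, put
$$\underline b=\langle b,\mathrm{id}\rangle\delta,\qquad f+_bg=\underline b\,[f,g],\qquad b^+=b[\mathrm{id},0],\qquad b^-=b[0,\mathrm{id}].$$
The last two are written $b^\vee$ and $(\neg b)^\vee$ in [BDRS25]. The operation $+_b$ is monotone, and $(f+_bg)h=fh+_bgh$. Naturality of $\delta$ gives
$$\underline b\,(f+f)=\langle b,f\rangle\delta. \tag{2}$$

**Lemma 3.**

1. $p?\,\underline b=\underline b\,(p?+p?)$.
2. $f+_b0=b^+?\,f$ and $0+_bf=b^-?\,f$. If $b$ is total, then $f+_bf=f$.
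3. If $b$ is deterministic, then $\underline b=\underline b\,(b^+?+b^-?)$.

*Proof.* In part 1, both sides equal $\langle p,b,\mathrm{id}\rangle\delta$, by (1) and (2).

For part 2, let $x,y\colon1\to1$. Precomposing with $\iota_j\otimes\mathrm{id}$ shows that $\delta[x\otimes\mathrm{id},y\otimes\mathrm{id}]=[x,y]\otimes\mathrm{id}$. Hence $(x\otimes\mathrm{id})+_b(y\otimes\mathrm{id})=(b[x,y])?$. Take $[x,y]$ to be $[\mathrm{id},0]$, $[0,\mathrm{id}]$ or $[\mathrm{id},\mathrm{id}]=\varepsilon$, and postcompose with $f$.

For part 3, equation (2) and $\langle b,b\rangle=b\nu$ give
$$\underline b\,(\underline b+\underline b)=\langle b,\mathrm{id}\rangle(\nu\otimes\mathrm{id})(\mathrm{id}\otimes\delta)\delta=\langle b,\mathrm{id}\rangle\delta(\iota_1+\iota_2)=\underline b\,(\iota_1+\iota_2).$$
For the middle step, both $(\nu\otimes\mathrm{id})(\mathrm{id}\otimes\delta)\delta$ and $\delta(\iota_1+\iota_2)$ become $\iota_j\iota_j$ after precomposition with $\iota_j\otimes\mathrm{id}$, because $\iota_j\nu=\iota_j\otimes\iota_j$. Now postcompose with $[\mathrm{id},0]+[0,\mathrm{id}]$ and use part 2. ∎

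### 2.4 Endomorphisms as assertions

Loops are defined by $\mathsf{while}\ b\ \mathsf{do}\ c=(\underline b\,(c+\mathrm{id}))^\dagger$. We abbreviate this loop to $w$. Lemma 2.2 gives the *unrolling* equation $w=cw+_b\mathrm{id}$.

**Lemma 4.** Let $\bowtie$ be either $\le$ or $=$. For endomorphisms of one object, write $c\colon u\Rightarrow v$ when $uc\bowtie cv$.

1. If $c_1\colon u\Rightarrow v$ and $c_2\colon v\Rightarrow v'$, then $c_1c_2\colon u\Rightarrow v'$.
2. If $u\underline b=\underline b(u_1+u_2)$ and $c_j\colon u_j\Rightarrow v$ for $j=1,2$, then $c_1+_bc_2\colon u\Rightarrow v$.
3. If $u\underline b=\underline b(u_1+u_2)$ and $c\colon u_1\Rightarrow u$, then $w\colon u\Rightarrow u_2$.

*Proof.* The three parts are
$$uc_1c_2\bowtie c_1vc_2\bowtie c_1c_2v',$$
$$u\underline b[c_1,c_2]=\underline b[u_1c_1,u_2c_2]\bowtie\underline b[c_1,c_2]v,$$
$$u\underline b(c+\mathrm{id})=\underline b(u_1c+u_2)\bowtie\underline b(c+\mathrm{id})(u+u_2),$$
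followed in the last case by Lemma 2.1. ∎

## 3 A monoidal guarded command language

This section recalls the language of [BDRS25] and proves its interchange law. We identify terms with their denotations.

### 3.1 Terms and their semantics

The store is $S=X^N$. For a set $M$ of variables and a morphism $g\colon S\to X^M$, the *update* $M\leftarrow g$ is $\langle g,\pi_{M^c}\rangle\colon S\to S$. We suppress the permutations that put variables back in order. Each *atomic command* is an update.

| Atomic command | $M$ | $g$ |
|---|---|---|
| $\mathsf{skip}$ | $\emptyset$ | $\varepsilon$ |
| $\mathsf{assert}\ p$, that is, $p?$ | $\emptyset$ | $p$ |
| $x\leftarrow e$ | $\{x\}$ | $e$ |
| $\mathsf{sample}_I\,u$, for $u\colon1\to X^I$ | $I$ | $\varepsilon u$ |
| $\mathsf{abort}$ | all variables | $0$ |
| $[u_1,\dots,u_N]\,c_0(\vec e)$ | $\{x_i\mid u_i\ne x_i\}$ | $\langle\mathrm{id},k\rangle\langle u_i\rangle_{x_i\in M}$ |

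In the last row, $c_0\colon X^m\to X^n$ is a generator, $k=\langle\vec e\rangle c_0$, and the $u_i\colon S\otimes X^n\to X$ are expressions. The source defines this command as $\langle\mathrm{id},k\rangle\langle u_1,\dots,u_N\rangle$. This equals the stated update, because the $u_i$ outside $M$ are projections and coassociativity gives $\langle\mathrm{id},k\rangle\langle\pi_Sh,d\rangle=\langle h,\langle\mathrm{id},k\rangle d\rangle$.

The remaining terms are as follows.

- *Commands* are built from atomic ones by composition, conditionals $c_1+_bc_2$, and loops.
- *Expressions* are built from projections by applying total deterministic generators, $\langle\vec e\rangle e_0$. Thus expressions and assignments are deterministic.
- *Guards* are $\varepsilon\iota_j$, applied generators $\langle\vec e\rangle b_0$, conjunctions $\langle b_1,b_2\rangle\mathsf{AND}$ for a fixed morphism $\mathsf{AND}$, negations $b\sigma$, choices $b_1+_bb_2$, and binders $(\mathsf{sample}_I\,u)\,b$.
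- *Predicates* are $\top=\varepsilon$, $\bot=0$, applied generators $\langle\vec e\rangle p_0$, conjunctions $p\wedge q$, choices $p+_bq$, the terms $b^+$, substitutions $(x\leftarrow e)\,p$, and binders $(\mathsf{sample}_I\,u)\,p$.
- *States* may be any morphisms $1\to S$. Those named in the rules are $\bot=0$, choices $s_1+_bs_2$ with $b\colon1\to1+1$, and composites $sa$ with $a$ an assertion, assignment or sampling. The source calls these composites restriction, substitution and resampling.

### 3.2 Free and modified variables

Expressions, guards and predicates have their usual free variables. In particular, $\mathsf{FV}((x\leftarrow e)p)=(\mathsf{FV}(p)\setminus\{x\})\cup\mathsf{FV}(e)$, and a binder removes $I$.

For an atomic command, $\mathsf{MV}$ is $M$, and $\mathsf{FV}$ is $M$ together with the free variables of its arguments. In the last two rows of the table, $\mathsf{FV}$ therefore contains every variable. For a compound command, the source's definitions amount to taking unions over its atomic commands and, for $\mathsf{FV}$, its guards.

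Say that a morphism out of $S$ *reads only* $V$ if it factors through $\pi_V$.

**Lemma 5.** Expressions, guards and predicates read only their free variables. Consequently, for an atomic command $a=(M\leftarrow g)$, the morphism $g$ reads only $\mathsf{FV}(a)$.

*Proof.* We use induction on terms. Variables are projections, and constants factor through $\pi_\emptyset=\varepsilon$. Reading only $V$ is preserved by postcomposition and, as $\pi_V$ is deterministic, by pairing. It is preserved by choice, since $\pi_Vf+_b\pi_Vg=\langle b,\pi_V\rangle\delta[f,g]$ by (2). Substitutions and binders follow from $(M\leftarrow g)\pi_V=\langle g\pi_{V\cap M},\pi_{V\setminus M}\rangle$. ∎

**Lemma 6.** Let $a$ be an atomic command and $c$ any command, with $\mathsf{MV}(a)\cap\mathsf{FV}(c)=\emptyset=\mathsf{FV}(a)\cap\mathsf{MV}(c)$. Then $ac=ca$.

*Proof.* For $g\colon U\otimes R\to U$ and $h\colon R\otimes V\to V'$, put
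$$\hat g=\langle g,\pi_R\rangle=(\mathrm{id}\otimes\nu_R)(g\otimes\mathrm{id}),\qquad \hat h=\langle\pi_R,h\rangle=(\nu_R\otimes\mathrm{id})(\mathrm{id}\otimes h).$$
Then
$$(\hat g\otimes\mathrm{id}_V)(\mathrm{id}_U\otimes\hat h)=(\mathrm{id}_U\otimes\hat h)(\hat g\otimes\mathrm{id}_{V'}), \tag{3}$$
since by coassociativity each side makes three copies of $R$ and then applies $g\otimes\mathrm{id}_R\otimes h$. Let $U$ be the part of the store modified by $a$. We apply (3) twice.

- Let $a'$ be an atomic command in $c$. Let $V=V'$ be the part of the store it modifies, and $R$ the rest. By Lemma 5, $a=\hat g\otimes\mathrm{id}$ and $a'=\mathrm{id}\otimes\hat h$ for suitable $g,h$. Thus $aa'=a'a$.
- Let $b$ be a guard in $c$. Take $V=1$ and $V'=1+1$, and let $R$ be the complement of $U$. Then $a=\hat g$ and, by Lemma 5, $b=\pi_Rh$ for suitable $g,h$. Now (3) reads $a\langle\mathrm{id},b\rangle=\langle a,b\rangle$, so $a\underline b=\underline b(a+a)$ by (2).

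Induction on $c$ gives $c\colon a\Rightarrow a$, by Lemma 4 with $\bowtie$ taken to be equality. ∎

The two instances we need are
$$ac=ca\quad\text{for}\quad\begin{cases}a=r? &\text{if }\mathsf{FV}(r)\cap\mathsf{MV}(c)=\emptyset,\\ a=\mathsf{sample}_I\,u&\text{if }I\cap\mathsf{FV}(c)=\emptyset.\end{cases} \tag{4}$$

## 4 Program logics

This section proves the main theorem. Fix an imperative posetal bicategory and any interpretation of the generators in it. Each table lists all the rules of the corresponding system in [BDRS25], under the same names. As before, $w$ is $\mathsf{while}\ b\ \mathsf{do}\ c$.

### 4.1 Correctness triples

A triple $\{p\}c\{q\}$ is *valid* here if $p?\,c\le c\,q?$.

| Rule | Premises | Conclusion |
|---|---|---|
| skip | | $\{p\}\,\mathsf{skip}\,\{p\}$ |
| comp | $\{p\}c_1\{q\}$, $\{q\}c_2\{r\}$ | $\{p\}\,c_1c_2\,\{r\}$ |
| choice | $\{p\}c_1\{q\}$, $\{p\}c_2\{q\}$ | $\{p\}\,c_1+_bc_2\,\{q\}$ |
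| loop | $\{p\}c\{p\}$ | $\{p\}\,w\,\{p\}$ |
| ifelse | $\{p\wedge b^+\}c_1\{q\}$, $\{p\wedge b^-\}c_2\{q\}$, $b$ deterministic | $\{p\}\,c_1+_bc_2\,\{q\}$ |
| while | $\{p\wedge b^+\}c\{p\}$, $b$ deterministic | $\{p\}\,w\,\{b^-\wedge p\}$ |
| unroll | $\{p\}\,cw+_b\mathsf{skip}\,\{q\}$ | $\{p\}\,w\,\{q\}$ |
| assign | | $\{(x\leftarrow e)p\}\,x\leftarrow e\,\{p\}$ |
| assert | $q\wedge r\le\bot$ | $\{p+_bq\}\,r?\,\{p\wedge b^+\}$ |
| and | $\{p_1\}c\{q_1\}$, $\{p_2\}c\{q_2\}$ | $\{p_1\wedge p_2\}c\{q_1\wedge q_2\}$ |
| constancy | $\{p\}c\{q\}$, $\mathsf{FV}(r)\cap\mathsf{MV}(c)=\emptyset$ | $\{p\wedge r\}c\{q\wedge r\}$ |
| monotone | $p'\le p$, $\{p\}c\{q\}$, $q\le q'$ | $\{p'\}c\{q'\}$ |
| fail | | $\{p\}\,\mathsf{abort}\,\{q\}$ |
| top | | $\{p\}c\{\top\}$ |
| bot | | $\{\bot\}c\{q\}$ |

**Theorem 7.** If $f\varepsilon\le\varepsilon$ for all $f$, these rules are sound.

*Proof.* Validity is $c\colon p?\Rightarrow q?$ with $\bowtie$ taken to be $\le$. By Lemma 3,
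$$p?\,\underline b=\underline b(p?+p?),\qquad\text{and}\qquad p?\,\underline b=\underline b\big((p\wedge b^+)?+(p\wedge b^-)?\big)\ \text{ for deterministic } b.$$
So *comp*, *choice*, *loop*, *ifelse* and *while* are instances of Lemma 4. The rule *unroll* is the unrolling equation, and *assign* is the last equation of (1).

For *and*, we have $p_1?\,p_2?\,c\le p_1?\,c\,q_2?\le c\,q_1?\,q_2?$. Combining *and* with the triple $\{r\}c\{r\}$ from (4) gives *constancy*.

For *assert*, Lemma 3 gives
$$r\wedge(p+_bq)=(r\wedge p)+_b(r\wedge q)\le(r\wedge p)+_b0=b^+\wedge r\wedge p,$$
and we apply the monotone map $(-)?$.

The rules *skip*, *fail* and *monotone* are immediate, and *top* follows from $p\le\varepsilon$. Finally, $0_{1,1}\le\varepsilon_1=\mathrm{id}_1$, so $0=0_{1,1}\otimes f\le f$ for every $f$. This gives *bot*. ∎

### 4.2 Incorrectness triples

A triple $\{s\}c\{t\}$ of states is *valid* if $t\le sc$.

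| Rule | Premises | Conclusion |
|---|---|---|
| skip, assign, sample, assert, fail | $a$ the corresponding atomic command | $\{s\}a\{sa\}$ |
| comp | $\{s\}c_1\{t\}$, $\{t\}c_2\{t'\}$ | $\{s\}\,c_1c_2\,\{t'\}$ |
| comp (error) | $\{s\}c_1\{\bot\}$ | $\{s\}\,c_1c_2\,\{\bot\}$ |
| choice (left) | $\{s\,b^+?\}c_1\{t\}$ | $\{s\}\,c_1+_bc_2\,\{t\}$ |
| choice (right) | $\{s\,b^-?\}c_2\{t\}$ | $\{s\}\,c_1+_bc_2\,\{t\}$ |
| iter | $\{s\,b^+?\}\,cw\,\{t\}$ | $\{s\}\,w\,\{t\}$ |
| iter zero | | $\{s\}\,w\,\{s\,b^-?\}$ |
| convex | $\{s_1\}c\{t_1\}$, $\{s_2\}c\{t_2\}$ | $\{s_1+_bs_2\}c\{t_1+_bt_2\}$ |
| constancy, auxiliary variable | $\{s\}c\{t\}$, $a$ as in (4) | $\{sa\}c\{ta\}$ |
| monotone | $s'\ge s$, $\{s\}c\{t\}$, $t\ge t'$ | $\{s'\}c\{t'\}$ |
| bot | | $\{s\}c\{\bot\}$ |

**Theorem 8.** If $0\le f$ for all $f$, these rules are sound.

*Proof.* The first row holds with equality. The rules *comp*, *convex* and *monotone* follow from monotonicity of composition and of $+_b$. The rules *bot* and *comp (error)* follow from the hypothesis.

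By Lemma 3.2, $c_1+_bc_2\ge c_1+_b0=b^+?\,c_1$, and likewise $c_1+_bc_2\ge b^-?\,c_2$. These inequalities give the two *choice* rules. Applied to $w=cw+_b\mathrm{id}$, they give *iter* and *iter zero*.

For *constancy* and *auxiliary variable*, (4) gives $ta\le sca=sac$. ∎

### 4.3 Weakest-precondition triples

A triple $\{p\}c\{q\}$ is *valid* here if $p\le cq$. The rules *skip*, *comp*, *assign*, *unroll*, *monotone* and *bot* are as in Section 4.1. The others follow.

| Rule | Premises | Conclusion |
|---|---|---|
| sample | $a=\mathsf{sample}_I\,u$ | $\{ap\}a\{p\}$ |
| choice | $\{p_1\}c_1\{q\}$, $\{p_2\}c_2\{q\}$ | $\{p_1+_bp_2\}\,c_1+_bc_2\,\{q\}$ |
| ifelse | $\{b^+\wedge p_1\}c_1\{q\}$, $\{b^-\wedge p_2\}c_2\{q\}$, $b$ deterministic | $\{p_1+_bp_2\}\,c_1+_bc_2\,\{q\}$ |
| choice (tot), ifelse (tot) | as in *choice*, *ifelse*, with $p_1=p_2=p$ and $b$ total | $\{p\}\,c_1+_bc_2\,\{q\}$ |
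| assert | $b^-\wedge q\le\bot$, $b$ deterministic | $\{p+_bq\}\,b^+?\,\{p\}$ |
| convex | $\{p_1\}c\{q_1\}$, $\{p_2\}c\{q_2\}$, $\mathsf{FV}(b)=\emptyset$ | $\{p_1+_bp_2\}c\{q_1+_bq_2\}$ |
| constancy, auxiliary variable | $\{p\}c\{q\}$, $a$ as in (4) | $\{ap\}c\{aq\}$ |

For *constancy*, recall that $r?\,p=r\wedge p$.

**Theorem 9.** If $0\le f$ for all $f$, these rules are sound.

*Proof.* The rules *skip*, *assign* and *sample* hold with equality. The rules *comp*, *choice* and *monotone* follow from monotonicity, *unroll* from the unrolling equation, and *bot* from the hypothesis.

For deterministic $b$, Lemma 3.3 gives $p_1+_bp_2=(b^+\wedge p_1)+_b(b^-\wedge p_2)$. This reduces *ifelse* to *choice*. It also gives *assert*:
$$p+_bq\le(b^+\wedge p)+_b(b^-\wedge0)=p+_b0=b^+?\,p.$$
The total variants follow from $p+_bp=p$.

In *convex*, Lemma 5 gives $b=\varepsilon b_0$, so $c\underline b=(b_0\otimes c)\delta=\underline b(c+c)$. Hence $p_1+_bp_2\le cq_1+_bcq_2=c(q_1+_bq_2)$.

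For *constancy* and *auxiliary variable*, (4) gives $ap\le acq=caq$. ∎

## 5 Conclusions and future work

We have derived the three logics without an intermediate algebra of programs. The trace enters only through Lemma 2, so the proof applies to any iteration operator with those two properties. A sound version of the relational loop rule at this level of generality is left for future work.

## A Relational program logics

This appendix explains why the two relational statements of [BDRS25] are excluded. Nothing above depends on it.

A *coupling* of $c_1\colon S_1\to S_1$ and $c_2\colon S_2\to S_2$ with precondition $P$ is a morphism $h\colon S_1\otimes S_2\to (S_1\otimes S_2)+S_1+S_2$ such that
$$P?\,h[\pi_1,\mathrm{id},0]=P?\,\pi_1c_1,\qquad P?\,h[\pi_2,0,\mathrm{id}]=P?\,\pi_2c_2.$$
As the source explains it, $\{P\mid p\}\,c_1\sim c_2\,\{Q\mid q\}$ asks for such an $h$ for which $k=h[\mathrm{id},0,0]$ satisfies one inequality. For correctness this is $(P\wedge p)?\,k\le k\,(Q\wedge q)?$. For incorrectness it is $P\wedge p\ge k\,(Q\wedge q)$. Both logics contain the following rule, for total deterministic guards.
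$$\frac{\{b_1^+\otimes b_2^+\mid p\}\ c_1\sim c_2\ \{b_1=b_2\mid p\}}{\{b_1=b_2\mid p\}\ (\mathsf{while}\ b_1\ \mathsf{do}\ c_1)\sim(\mathsf{while}\ b_2\ \mathsf{do}\ c_2)\ \{b_1^-\otimes b_2^-\mid p\}}$$

**Proposition 10.** In both logics, this rule fails in an imperative posetal bicategory where $0\le f$ and $f\varepsilon\le\varepsilon$ for all $f$.

*Proof.* Take decidable subsets of $\mathbb N$ and partial computable functions, ordered by extension, with computable codings of products and sums. These are closed under all the structure of sets and partial functions, including the trace, so they inherit the axioms and both inequalities.

Let $S_1=S_2=\mathbb N$. Let $c_1$ perform one step of a universal Turing machine on a configuration $x$, as a total function, and let $b_1$ test that $x$ is not final. Let $c_2$ be $y\leftarrow0$, let $b_2$ test $y\ne0$, and let $p=\bot$. In both logics, the coupling $(c_1\otimes c_2)\iota_1$ validates the premise.

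The conclusion requires a computable coupling $h$ of the two loops with precondition $b_1=b_2$. For non-final $x$, the input $(x,1)$ meets this precondition. The second loop terminates on it, so $h(x,1)$ is defined and lies in the first or third summand. By the first coupling equation, it lies in the first summand exactly when the machine halts from $x$. Thus $h$ would decide the halting problem. ∎
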